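\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Rational cycles of H\'enon maps and polynomial maps]{On the rational cycles of H\'enon maps\\ and of polynomial maps of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P35; Secondary: 37P05, 11C08}
\keywords{H\'enon maps, rational periodic points, uniform boundedness.}

\begin{abstract}
We study which integers occur as the period of a rational point under a polynomial map of given degree. For H\'enon maps of degree $d$ that permute $\Z^2$, we show that the longest integral cycle has order of magnitude exactly $d^2$. The earlier examples were linear in $d$. Over $\Q$, we obtain cycles of quadratic length for every Jacobian, and for Jacobian $\pm1$ we realize every period up to $(1-o(1))d^2$. We also show that quadratic polynomial maps of $\A^N$ have rational cycles of length doubly exponential in $N$.
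\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Northcott \cite{No} says that an endomorphism of $\PP^N$ of degree $d\ge 2$ defined over $\Q$ has finitely many rational preperiodic points. Morton and Silverman \cite{MS} conjectured that their number is bounded in terms of $d$ and $N$, in analogy with Mazur's theorem on the torsion of elliptic curves \cite{Ma}. The basic invertible counterparts of these endomorphisms are the \emph{H\'enon maps}
$$
h(x,y)=\bigl(y,\ p(y)-\delta x\bigr),\qquad p\in\Q[y],\quad \deg p=d\ge 2,\quad \delta\in\Q^\times .
$$
We call $d$ the degree and $\delta$ the Jacobian of $h$. By work of Silverman \cite{Si} and Denis \cite{De}, a H\'enon map has finitely many rational periodic points. This leads to the following problem.

\begin{question}
Which integers are periods of rational points under H\'enon maps of degree $d$, and how fast can they grow with $d$? What happens for polynomial maps in more variables?
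\end{question}

No uniform upper bound is known, even for $d=2$; see Ingram \cite{In} for a conjecture in that case. The situation is different for maps with integer coefficients. Pezda proved that their cycles in $\Z^2$ have length at most $24$ whatever the degree \cite{Pe2}, and that their cycles in $\Z^N$ have length at most exponential in $N$ \cite{Pe1}.

In the opposite direction, Doyle and Hyde \cite{DH} used integer-valued polynomials to produce many rational preperiodic points in one variable. Building on this, Kim, Krieger, Postolache and Szeto \cite{KKPS} found, for odd $d$, H\'enon maps of Jacobian $1$ with $p$ integer-valued and with at least $(d-4)^2$ integral periodic points. The longest cycles that they exhibit have length linear in $d$, and we know of no earlier construction with faster growth. In higher dimension, Hutz \cite{Hu} constructed quadratic polynomial endomorphisms of $\PP^N$ whose rational periods grow faster than any power of $N$.

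To state our results we use the following sets:
\begin{itemize}
\item Let $\Pi(d,\delta)$ be the set of exact periods of points of $\Q^2$ under H\'enon maps over $\Q$ of degree $d$ and Jacobian $\delta$.
\item For $\delta=\pm1$, let $\Pi_\Z(d,\delta)\subseteq\Pi(d,\delta)$ be the subset obtained by requiring that $p(\Z)\subseteq\Z$ and that the point lie in $\Z^2$. The maps involved are exactly the H\'enon maps that permute $\Z^2$.
\item Let $\Pi^N(d)$ be the set of exact periods of points of $\Q^N$ under polynomial maps $\A^N\to\A^N$ over $\Q$ of degree at most $d$.
\end{itemize}

Our first result gives quadratic growth for every Jacobian.

\begin{theorem}\label{main1}
There is an absolute constant $C$ such that the following holds for all $d\ge2$ and $\delta\in\Q^\times$.
\begin{enumerate}[\rm(i)]
\item If $\delta=\pm1$, then $\Pi(d,\delta)$ contains an integer $n\ge d^2-Cd^{5/3}$. Moreover, it contains every positive integer $n\le d^2-Cd^{11/6}$.
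\item If $\delta\ne\pm1$, then $2m(m+1)\in\Pi(d,\delta)$ for every $m\geq 1$ with $4m+2\le d$. In particular, $\Pi(d,\delta)$ contains an integer $n\ge d^2/8-Cd$.
\end{enumerate}
\end{theorem}

The second one settles the order of growth in the class of maps considered in \cite{KKPS}.

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that, for $\delta=\pm1$ and $d\ge 11$,
$$
\frac{d^2}{16}-Cd\ \le\ \max\Pi_\Z(d,\delta)\ \le\ 9d^2 .
$$
In fact, a H\'enon map of degree $d\ge11$ that permutes $\Z^2$ has at most $9d^2$ periodic points in $\Z^2$.
\end{theorem}

The third one concerns growth with the dimension.

\begin{theorem}\label{main3}
Let $d\ge2$, $k\ge0$ and $N\ge 3k+2$. Then $(d+1)^{2^k}\in\Pi^N(d)$.
\end{theorem}

\begin{corollary}
Any bound, in terms of $N$ alone, for the periods of rational points under quadratic polynomial maps of $\A^N$ is at least doubly exponential in $N$.
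\end{corollary}

\begin{remark}
A cycle of a H\'enon map whose points have $k$ different coordinates has length at most $k^2$. So the leading term in Theorem \ref{main1} (i) is the best possible among cycles with at most $d+1$ coordinates, which is the number of values of $p$ that can be prescribed freely. Our only unrestricted upper bound is that of Theorem \ref{main2}: we do not prove that $\Pi(d,\delta)$ or $\Pi^N(d)$ is finite. For $k\geq 1$ the maps of Theorem \ref{main3} are not invertible and do not extend to endomorphisms of $\PP^N$, so they give no lower bound in the Morton--Silverman conjecture itself.
\end{remark}

\subsubsection*{Notation}
We write $\one(E)$ for $1$ if the statement $E$ holds and $0$ otherwise, and $t\bmod m$ for the remainder in $\{0,\dots,m-1\}$. We let $\varepsilon_t=1,1,-1,-1$ for $t\equiv0,1,2,3\pmod 4$, so that
\begin{equation}\label{eps}
\varepsilon_{t-1}=-\varepsilon_{t+1}\qquad\text{and}\qquad(-1)^t\varepsilon_{t+1}=\varepsilon_t .
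\end{equation}

\section{Background Material}

The orbits of a H\'enon map are the sequences of pairs $(x_t,x_{t+1})$ with $x_{t+1}+\delta x_{t-1}=p(x_t)$. We will construct the sequence first and the polynomial afterwards.

\subsection{Admissible Sequences}
Let $V$ be a $\Q$-vector space. We say that a periodic sequence $(x_t)_{t\in\Z}$ in $V$ is \emph{$\delta$-admissible} if $x_{t+1}+\delta x_{t-1}$ is determined by the value of $x_t$.

\begin{lemma}\label{interp}
Let $(x_t)$ be a $\delta$-admissible sequence with least period $n$ that takes $k$ different values.
\begin{enumerate}[\rm(a)]
\item We have $n\le k^2$.
\item We have $n\in\Pi(d,\delta)$ for every $d\ge\max(k,2)$.
\item If $\delta=\pm1$ and the $x_t$ lie in a set of $d\ge2$ consecutive integers, then $n\in\Pi_\Z(d,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two consecutive terms determine the sequence in both directions. Hence the pairs $(x_t,x_{t+1})$ with $0\le t<n$ are distinct.

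(b) After applying a linear form that is injective on the $k$ values, we may assume that $V=\Q$. Choose a set $Y$ of $d$ rational numbers containing all the $x_t$. Let $p_0$ be the polynomial of degree less than $d$ that satisfies $p_0(x_t)=x_{t+1}+\delta x_{t-1}$ for all $t$ and vanishes on the rest of $Y$. Then $p(y)=p_0(y)+\prod_{a\in Y}(y-a)$ has degree $d$, and $(x_0,x_1)$ has exact period $n$ under the corresponding H\'enon map.

(c) Take $Y$ to be the given $d$ consecutive integers. Since $p_0$ has degree less than $d$ and takes integer values on $Y$, it is integer-valued. Hence so is $p$.
\end{proof}

\subsection{Strands and Systems}
In this subsection $\delta=\pm1$. We put $\kappa=1$ if $\delta=-1$ and $\kappa=2$ if $\delta=1$.

Let $A\subset V\setminus\{0\}$ be a finite set and let $\pi\colon A\to V$ be a map. A \emph{strand} is a word $(x_0,\dots,x_{r+1})$ in $V$, with $r\ge1$, such that
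$$
x_1,\dots,x_r\in A,\qquad x_0,x_{r+1}\notin A,\qquad x_{t+1}+\delta x_{t-1}=\pi(x_t)\quad(1\le t\le r).
$$
A strand is determined by its first two terms, and also by its last two. When $\delta=1$, the reverse of a strand is a strand.

A \emph{system} consists of $V$, $A$, $\pi$ and a finite set $\cS$ of strands. When $\delta=1$ we require that no member of $\cS$ has its reverse in $\cS$. The \emph{size} and the \emph{length} of the system are
$$
\sigma=|A|+4|\cS|\qquad\text{and}\qquad \ell=\kappa\sum_{\cS}(r+4).
$$
The empty system, with $\sigma=\ell=0$, is allowed. Two systems in $V$ and $V'$ together form a system in $V\oplus V'$, and both size and length are additive.

The next lemma joins all the strands of a system into one cycle.

\begin{lemma}\label{close}
Given a system and an integer $e\ge2$, there is a $\delta$-admissible sequence with least period $\ell+e$ that takes at most $\sigma+e$ values. In particular $\ell+2\le(\sigma+2)^2$.
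\end{lemma}

\begin{proof}
Let $B$ be the set of first and last terms of the strands in $\cS$. Then $|B|\le2|\cS|$ and $A\cap B=\emptyset$. Adjoin to $V$ a new basis vector $w_b$ for each $b\in B$, and set $\pi(b)=w_b$. Extend each strand by the two \emph{outer terms}
$$
x_{-1}=\delta(w_{x_0}-x_1),\qquad x_{r+2}=w_{x_{r+1}}-\delta x_r .
$$
The relation $x_{t+1}+\delta x_{t-1}=\pi(x_t)$ now holds for $0\le t\le r+1$.

The outer terms do not lie in $V$, and we claim that they are pairwise distinct. A left outer term determines $(x_0,x_1)$, and hence its strand. Likewise a right outer term determines its strand. Suppose that the left outer term of $(x'_t)$ equals the right outer term of $(x_t)$. Comparing coefficients gives $\delta=1$, $x_0'=x_{r+1}$ and $x_1'=x_r$. Thus $(x_t')$ is the reverse of $(x_t)$, which is excluded.

Let $W$ be the concatenation of the extended strands. Every occurrence in $W$ of a letter of $A\cup B$ has both neighbors in its own extended strand, and so satisfies the relation given by $\pi$. Every other letter of $W$ occurs only once.

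If $\delta=-1$, append $e$ new basis vectors to $W$ and repeat the resulting word periodically. This sequence is admissible.

If $\delta=1$, append $\lfloor(e-2)/2\rfloor$ new basis vectors to $W$ to get a word $W_1$, with reverse $\overline{W}_1$. Take two more basis vectors $c,c'$, and repeat periodically the word
$$
c\,W_1\,c'\,\overline{W}_1\quad\text{if $e$ is even},\qquad\quad c\,W_1\,c'\,c'\,\overline{W}_1\quad\text{if $e$ is odd}.
$$
The relations given by $\pi$ are preserved by reversal. A letter outside $A\cup B$ occurs either once, or twice with its two neighbors interchanged. So this sequence is admissible too.

In both cases the repeated word has length $\ell+e$ and has at most $\sigma+e$ different letters. One of its letters occurs exactly once, so $\ell+e$ is the least period. The last assertion follows from Lemma \ref{interp} (a) with $e=2$.
\end{proof}

\section{The Main Auxiliary Results}

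Theorem \ref{main1} (i) rests on Proposition \ref{billiard}, and the other lower bounds for H\'enon maps rest on Proposition \ref{direct}. In both, the terms of even index and the terms of odd index carry two counters, and each of them also stores the instruction that advances the other. The upper bound is Proposition \ref{upper}.

\begin{proposition}\label{billiard}
Let $\delta=\pm1$, let $L_1,\dots,L_m\ge3$ be pairwise coprime odd integers, and put $\Lambda=\sum L_i$. There is a system with
$$
\sigma\le\kappa(\Lambda+3m)+16m^2\qquad\text{and}\qquad\ell\ge\kappa^2\Bigl(\Lambda^2-\sum L_i^2\Bigr).
$$
\end{proposition}

\begin{proof}
Write $L_i=2n_i+1$. Let $V$ have basis $e_1,\dots,e_m,f,g$, and put $[i,u,s]=e_i+uf+sg$. Let
$$
A=\{[i,u,s]\ :\ 1\le i\le m,\ \ 0\le u\le n_i+1,\ \ s=\pm1\},
$$
where $u$ is an integer, so that $|A|=\Lambda+3m$. Define
$$
\pi([i,u,s])=\begin{cases}2g&\text{if }u=0,\\ sf&\text{if }1\le u\le n_i,\\ sf-2g&\text{if }u=n_i+1.\end{cases}
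$$

\medskip\noindent\emph{The case $\delta=-1$.} Here the recurrence is $x_{t+1}=x_{t-1}+\pi(x_t)$. We represent the classes modulo $L_i$ by $a\in\{1,\dots,L_i\}$, and define three functions of $a$ by the following table:
$$
\begin{array}{|c|c|c|c|}
\hline
 &1\le a\le n_i& a=n_i+1& n_i+2\le a\le L_i\\ \hline
U_i(a)&a&n_i+1&L_i+1-a\\ \hline
S_i(a)&1&-1&-1\\ \hline
T_i(a)&1&1&-1\\ \hline
\end{array}
$$
For $i\ne j$, a class $a$ modulo $L_i$ and a class $b$ modulo $L_j$, consider the pair
$$
\langle i,a;j,b\rangle=\bigl([i,U_i(a),T_j(b)],\ [j,U_j(b),S_i(a)]\bigr)\in A^2 .
$$
The term that follows this pair under the recurrence is $[i,U_i(a)+S_i(a),S_j(b)]$. There are three cases.
\begin{itemize}
\item If $a\ne L_i$, then $U_i(a)+S_i(a)=U_i(a+1)$ and $S_i(a)=T_i(a+1)$. After one step we reach $\langle j,b;i,a+1\rangle$.
\item If $a=L_i$ and $b\ne n_j+1$, the next three terms are
$$
[i,0,S_j(b)],\qquad[j,U_j(b),1],\qquad[i,1,S_j(b)].
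$$
They lie in $A$, and after three steps we reach $\langle j,b;i,1\rangle$.
\item If $a=L_i$ and $b=n_j+1$, the next three terms are
$$
[i,0,-1],\qquad[j,n_j+1,1],\qquad[i,1,-3].
$$
The first two lie in $A$ and the third does not. We call this label $(i,a;j,b)$ \emph{exceptional}.
\end{itemize}
The word
\begin{equation}\label{entry}
[i,1,3],\quad[j,n_j+1,-1],\quad[i,0,1],\quad[j,n_j+1,1],\quad[i,1,-1]
\end{equation}
also satisfies the recurrence. Only its first term is outside $A$, and it ends with the pair $\langle j,n_j+1;i,1\rangle$.

Fix an unordered pair $\{i,j\}$. It has $2L_iL_j$ labels, of the forms $(i,a;j,b)$ and $(j,b;i,a)$. They are permuted by the rule $(i,a;j,b)\mapsto(j,b;i,a+1)$, applied with the indices in either order. The square of this permutation adds $1$ to both $a$ and $b$. Since $L_i$ and $L_j$ are coprime, the permutation is a single cycle.

Cut this cycle after each of its two exceptional labels. We obtain two arcs, which begin with $(j,n_j+1;i,1)$ and with $(i,n_i+1;j,1)$. By the three cases above, the continuation of \eqref{entry} runs through the pairs of the first arc and then leaves $A$, so it is a strand. Interchanging $i$ and $j$ gives a second strand, which runs through the other arc. The two values of $r$ add up to at least $2L_iL_j$.

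Doing this for all $\{i,j\}$ gives a set $\cS$ of $m(m-1)$ strands, which are distinguished by their first two terms, with
\begin{equation}\label{total}
\sum_{\cS}r\ \ge\ \sum_{i<j}2L_iL_j=\Lambda^2-\sum L_i^2 .
\end{equation}
This proves the proposition for $\delta=-1$.

\medskip\noindent\emph{The case $\delta=1$.} Let $R$ be the linear involution of $V$ that fixes $f$ and the $e_i$ and sends $g$ to $-g$. Then $RA=A$, and $\pi(Rx)=-R\pi(x)$ for $x\in A$. The sets $A$ and $-A$ are disjoint, so we may define $\pi'$ on $A'=A\cup(-A)$ by $\pi'(\pm x)=\pm\pi(Rx)$ for $x\in A$.

Given $(x_t)\in\cS$ and $c\in\{0,1,2,3\}$, put $y_t=\varepsilon_{t+c}R^{t+c+1}x_t$. Let $1\le t\le r$ and $\tau=t+c$. Using \eqref{eps} we find
\begin{align*}
y_{t+1}+y_{t-1}&=\varepsilon_{\tau+1}R^{\tau}(x_{t+1}-x_{t-1})=\varepsilon_{\tau+1}R^\tau\pi(x_t)\\
&=(-1)^\tau\varepsilon_{\tau+1}\pi(R^\tau x_t)=\varepsilon_\tau\pi(R^\tau x_t)=\pi'(y_t).
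\end{align*}
The terms $y_0$ and $y_{r+1}$ have $g$-coordinate $\pm3$, so they are not in $A'$. Hence $(y_t)$ is a strand for $(A',\pi')$ and $\delta=1$.

The signs of the nonzero $e$-coordinates of $y_0$ and $y_1$ determine $c$, and then $(y_t)$ determines $(x_t)$. So we have $4m(m-1)$ distinct strands. None of them is its own reverse. Indeed, $y_t\ne y_{t+1}$ because these terms involve different vectors $e_i$, and $y_{t-1}\ne y_{t+1}$ because these involve the same $e_i$ with opposite signs.

Whenever two of these strands are reverses of each other, discard one. The remaining strands form a system, and their values of $r$ add up to at least twice the left-hand side of \eqref{total}. Therefore $\ell\ge4(\Lambda^2-\sum L_i^2)$ and $\sigma\le2(\Lambda+3m)+16m^2$.
\end{proof}

\begin{corollary}\label{dense}
There is an absolute constant $C_1$ such that, for $\delta=\pm1$ and every integer $d\ge0$, there is a system with $\sigma\le d$ and $\ell\ge d^2-C_1d^{5/3}$.
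\end{corollary}

\begin{proof}
For bounded $d$ we use the empty system. For large $d$, the prime number theorem gives more than $d^{1/3}$ primes $L_1<L_2<\cdots$ in $[d^{2/3},2d^{2/3}]$, so their sum exceeds $d$. Let $m$ be maximal such that $\Lambda=L_1+\dots+L_m$ satisfies $\kappa\Lambda\le d-22d^{2/3}$. Then $m\le d^{1/3}$, $\kappa\Lambda\ge d-26d^{2/3}$ and $\sum_{i\le m} L_i^2\le2d^{2/3}\Lambda$. Proposition \ref{billiard} gives a system with $\sigma\le\kappa\Lambda+6m+16m^2\le d$ and
\[
\ell\ge\kappa\Lambda(\kappa\Lambda-4d^{2/3})\ge d^2-56d^{5/3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{direct}
Let $m\ge1$.
\begin{enumerate}[\rm(a)]
\item If $\delta\in\Q^\times\setminus\{\pm1\}$, there is a $\delta$-admissible sequence with least period $2m(m+1)$ that takes at most $4m+2$ values.
\item There is a $(-1)$-admissible sequence of integers in $[0,4m+5]$ with least period $4m(m+1)$.
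\item There is a $1$-admissible sequence of integers in $[-4m-6,4m+6]$ with least period $4m(m+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=m+1$.

(a) Let $\lambda=-\delta$. Its powers are distinct. In $\Q^4$, with basis $e_1,\dots,e_4$, define
\begin{align*}
x_{2k}&=\lambda^{k\bmod m}e_1+\one(M\mid k)\,e_3,\\
x_{2k+1}&=\lambda^{k\bmod M}e_2+\one(m\mid k+1)\,e_4 .
\end{align*}
This sequence takes at most $2m+2M$ values, and
\begin{align*}
x_{2k+1}-\lambda x_{2k-1}&=(1-\lambda^M)\one(M\mid k)\,e_2+\bigl(\one(m\mid k+1)-\lambda\one(m\mid k)\bigr)e_4,\\
x_{2k+2}-\lambda x_{2k}&=(1-\lambda^m)\one(m\mid k+1)\,e_1+\bigl(\one(M\mid k+1)-\lambda\one(M\mid k)\bigr)e_3 .
\end{align*}
The value of a term determines the parity of its index. The value $x_{2k}$ determines $k\bmod m$ and $\one(M\mid k)$, and hence the first difference. The value $x_{2k+1}$ determines $k\bmod M$ and $\one(m\mid k+1)$, and hence the second. So the sequence is admissible. Its periods are the numbers $2k$ with $k$ divisible by both $m$ and $M$.

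(b) Let $u_n(k)$ be the distance from $k$ to $2n\Z$, and put $s_n(k)=u_n(k+1)-u_n(k)\in\{\pm1\}$. The difference $s_n(k)-s_n(k-1)$ is $2$ if $u_n(k)=0$, is $-2$ if $u_n(k)=n$, and is $0$ otherwise. Define
\begin{align*}
x_{2k}&=2u_m(k)+\tfrac12\bigl(s_M(k-1)+1\bigr)&&\in[0,\,2m+1],\\
x_{2k+1}&=2m+2+2u_M(k)+\tfrac12\bigl(s_m(k)+1\bigr)&&\in[2m+2,\,4m+5].
\end{align*}
The two ranges are disjoint. The value $x_{2k}$ determines $u_m(k)$ and $s_M(k-1)$, and the value $x_{2k+1}$ determines $u_M(k)$ and $s_m(k)$. Admissibility now follows from
\begin{align*}
x_{2k+1}-x_{2k-1}&=2s_M(k-1)+\tfrac12\bigl(s_m(k)-s_m(k-1)\bigr),\\
x_{2k+2}-x_{2k}&=2s_m(k)+\tfrac12\bigl(s_M(k)-s_M(k-1)\bigr).
\end{align*}
Since $u_n$ has least period $2n$, the least period of $(x_t)$ is $2\operatorname{lcm}(2m,2M)=4mM$.

(c) With $(x_t)$ as in (b), put $y_t=\varepsilon_t(x_t+1)$. By \eqref{eps},
$$
y_{t+1}+y_{t-1}=\varepsilon_{t+1}(x_{t+1}-x_{t-1}).
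$$
The value $y_t$ determines $\varepsilon_t$ and $x_t$, hence the parity of $t$, and hence $\varepsilon_{t+1}$. So $(y_t)$ is $1$-admissible. Every period of $(y_t)$ is a period of $(x_t)$, and $4mM$ is a period of $(y_t)$ because it is divisible by $4$.
\end{proof}

The upper bound uses the classical estimate for a leading coefficient by Lagrange interpolation. Related degree bounds for integer-valued polynomials with small values on an interval are studied in \cite{CST} and \cite{DH}.

\begin{proposition}\label{upper}
Let $\delta=\pm1$, and let $p$ be an integer-valued polynomial of degree $d\ge11$. If $Y\subset\Z$ is a finite set with $p(Y)\subseteq Y+\delta Y$, then $|Y|\le3d$.
\end{proposition}

\begin{proof}
Suppose that $|Y|\ge3d+1$, and let $D=\max Y-\min Y$. The set $Y+\delta Y$ lies in an interval of length $2D$. So there is a number $c$ with $|p(y)-c|\le D$ for all $y\in Y$.

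Choose $z_0<\dots<z_d$ in $Y$ with $z_0=\min Y$, $z_d=\max Y$ and $z_{i+1}-z_i\ge3$. For each $i$ there is $j\in\{0,d\}$ with
$$
|z_i-z_j|\ge\frac D2\ge\frac{D}{2d}\,|i-j| .
$$
Bounding each of the other $d-1$ factors below by $3|i-j|$, we get
$$
\prod_{j\ne i}|z_i-z_j|\ge\frac D{2d}\,3^{d-1}\,i!\,(d-i)! .
$$
The leading coefficient of $p$ is $a=\sum_i(p(z_i)-c)/\prod_{j\ne i}(z_i-z_j)$. Hence
$$
d!\,|a|\le\frac{2d}{3^{d-1}}\sum_{i=0}^d\binom di=6d\Bigl(\frac23\Bigr)^d<1,
$$
since $d\ge11$. But $d!\,a$ is a nonzero integer because $p$ is integer-valued. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
A constant sequence shows that $1\in\Pi(d,\delta)$. Part (ii) follows from Proposition \ref{direct} (a) and Lemma \ref{interp} (b).

Now let $\delta=\pm1$. Apply Corollary \ref{dense} with $d-2$ in place of $d$, then Lemma \ref{close} with $e=2$, and then Lemma \ref{interp} (b). This gives an element of $\Pi(d,\delta)$ that is at least $(d-2)^2-C_1d^{5/3}$, which proves the first assertion of (i).

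For the second assertion, we claim that there is an absolute constant $C_3$ with the following property. For every $n\ge2$ there is a system such that
\begin{equation}\label{claim}
\ell\le n-2\qquad\text{and}\qquad\sigma+(n-\ell)\le\sqrt n+C_3n^{5/12}.
\end{equation}

For $n\ge4$, Corollary \ref{dense} with $d=\lfloor\sqrt n\rfloor-2$ gives a system of size $\sigma_1\le\sqrt n-2$ and some length $\ell_1$. Put $n'=n-\ell_1$. The last assertion of Lemma \ref{close} shows that $n'\ge2$. The lower bound for $\ell_1$ shows that $n'\le C_2n^{5/6}$, where $C_2$ is absolute. Fix $n_0\ge4$ such that $C_2n^{5/6}\le n/8$ for all $n>n_0$, and let $C_3=\max(n_0,2\sqrt{C_2})$.

We prove \eqref{claim} by induction on $n$. For $n\le n_0$ the empty system works. For $n>n_0$, combine the system above with the one that the induction hypothesis provides for $n'$. The resulting length is at most $\ell_1+n'-2=n-2$, and
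\begin{align*}
\sigma+(n-\ell)&\le\sqrt n+\sqrt{n'}+C_3(n')^{5/12}\\
&\le\sqrt n+\bigl(\sqrt{C_2}+8^{-5/12}C_3\bigr)n^{5/12}\le\sqrt n+C_3n^{5/12}.
\end{align*}
This proves the claim.

By Lemma \ref{close} with $e=n-\ell$ and Lemma \ref{interp} (b), we conclude that $n\in\Pi(d,\delta)$ whenever $d\ge\sqrt n+C_3n^{5/12}$. This condition holds if $2\le n\le d^2-2C_3d^{11/6}$, because then $\sqrt n\le d-C_3d^{5/6}$ and $n^{5/12}\le d^{5/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{interp} (c) we have $1\in\Pi_\Z(d,\delta)$. Together with Proposition \ref{direct} (b) and (c), the same lemma gives
\begin{itemize}
\item $4m(m+1)\in\Pi_\Z(d,-1)$ whenever $d\ge4m+6$,
\item $4m(m+1)\in\Pi_\Z(d,1)$ whenever $d\ge8m+13$.
\end{itemize}
Taking $m$ as large as possible proves the lower bound.

For the upper bound, take any finite union of cycles in $\Z^2$, and let $Y$ be the set of their coordinates. The relation $p(x_t)=x_{t+1}+\delta x_{t-1}$ shows that $p(Y)\subseteq Y+\delta Y$. By Proposition \ref{upper}, these cycles contain at most $|Y|^2\le9d^2$ points in total.
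\end{proof}

\section{Cycles in higher dimension}

We prove Theorem \ref{main3} by squaring the period at the cost of three variables. Repeated squaring of counters is a familiar device in complexity theory, going back at least to Lipton \cite{Li}. The difficulty here is that a counter with $P$ values has to detect its last value, which takes a polynomial of degree $P-1$. We evaluate that polynomial one linear factor at a time.

A \emph{clock} of period $P\ge2$ on $\A^N$ consists of a polynomial map $F$ over $\Q$, a point $a\in\Q^N$ with $F^P(a)=a$, and two affine-linear functions $v,s$ over $\Q$ such that
$$
v(F^t(a))=t\bmod P\qquad\text{and}\qquad s(F^t(a))=\one(P\mid t+1)\qquad\text{for all }t\ge0 .
$$
The point $a$ then has exact period $P$.

\begin{proposition}\label{square}
Let $d\ge2$. If there is a clock of period $P$ and degree at most $d$ on $\A^N$, then there is a clock of period $P^2$ and degree at most $d$ on $\A^{N+3}$.
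\end{proposition}

\begin{proof}
Put $c=1/(P-1)!$. For $x\in\A^N$ write $v=v(x)$ and $s=s(x)$, and define
$$
G(x,q,z,w)=\bigl(F(x),\ \ q+s-Pc\,sz,\ \ z(q-v)+s,\ \ c\,sz\bigr).
$$
The three new coordinates have degree at most $2$. Let $(x_t,q_t,z_t,w_t)=G^t(a,0,1,1)$. We claim that, for $t=Pi+j$ with $0\le i,j<P$,
\begin{equation}\label{state}
q_t=i,\qquad z_t=i(i-1)\cdots(i-j+1),\qquad w_t=\one(t=0),
\end{equation}
where the empty product is $1$.

This holds for $t=0$. Assume that it holds for $t$. If $j<P-1$, then $v=j$ and $s=0$, and \eqref{state} holds for $t+1$. If $j=P-1$, then $s=1$, and
$$
c\,z_t=\binom{i}{P-1}=\one(i=P-1).
$$
In particular $z_t\cdot(i-P+1)=0$. Therefore
$$
q_{t+1}=(i+1)\bmod P,\qquad z_{t+1}=1,\qquad w_{t+1}=\one(i=P-1).
$$
This proves \eqref{state}, and shows that the orbit returns to its starting point at time $P^2$.

At time $t$, the affine-linear function $v'=v+Pq-1+P^2w$ has the value $(t-1)\bmod P^2$, and $s'=w$ has the value $\one(P^2\mid t)$. So $G$, the point $G(a,0,1,1)$ and the functions $v',s'$ form a clock of period $P^2$.
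\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\phi$ be the polynomial of degree $d$ with $\phi(j)=\one(j=d-1)$ for $0\le j\le d$. The map
$$
(v,s)\longmapsto\bigl(v+1-(d+1)s,\ \phi(v)\bigr),
$$
with the point $(0,0)$ and the two coordinate functions, is a clock of period $d+1$ on $\A^2$. Applying Proposition \ref{square} $k$ times gives a clock of period $(d+1)^{2^k}$ and degree at most $d$ on $\A^{3k+2}$. For larger $N$, take the product with an identity map.
\end{proof}

\section{Examples}

For $m=2$, Proposition \ref{direct} (b) gives the sequence of period $24$
$$
0,7,3,9,5,10,3,12,0,11,2,9,4,6,3,8,1,11,3,13,4,10,2,8 .
$$
Its pairs of consecutive terms form a cycle of $(x,y)\mapsto(y,x+p(y))$ for every polynomial $p$ with the following values:
$$
\begin{array}{|c|cccccccccccccc|}
\hline
y&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
p(y)&-1&3&-2&2&-3&1&-1&3&-2&2&-2&2&-3&1\\ \hline
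\end{array}
$$

For $d=2$ and $k=1$, the proof of Theorem \ref{main3} gives the map
$$
(v,s,q,z,w)\longmapsto\bigl(v+1-3s,\ \ v(2-v),\ \ q+s-\tfrac32sz,\ \ z(q-v)+s,\ \ \tfrac12sz\bigr),
$$
under which $(0,0,0,1,1)$ has period $9$. The next three steps give quadratic maps of $\A^8$, $\A^{11}$ and $\A^{14}$ with rational points of periods $81$, $6561$ and $43046721$.

\end{document}
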